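\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\Large \bf Nullification and factorial growth of threshold amplitudes
in general scalar and $O(N)$ theories\\}
\vspace{0.4in}
{\bf Abstract\\}
\end{center}
The exact rate of growth of the tree amplitudes for two on-shell
particles to produce $n$ particles at rest is derived for an arbitrary
analytic potential. If the potential is meromorphic in the whole field
plane, these amplitudes grow factorially unless the theory is free,
$\phi^3$, symmetric $\phi^4$ (broken or unbroken), sinh-Gordon, or
Bullough--Dodd. In the exceptional theories they vanish for all large
$n$. Complete lists of exceptions are also obtained for polynomial
theories in which the incoming particles belong to a second scalar
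field, and for $O(N)$ models. The first of these lists is infinite and
is labelled by plane trees.
\end{titlepage}

The tree amplitudes for a virtual scalar to produce $n$ particles at
rest can be summed exactly, either by
recursion$^{\cite{voloshin1,akp1}}$ or from a classical solution of the
field equation$^{\cite{brown}}$. They typically grow as $n!$, also for
potentials more general than $\phi^4$~$^{\cite{libanov,khoze}}$. The
on-shell process $2\to n$ can behave very differently. Its threshold
amplitude vanishes for $n>4$ in unbroken $\phi^4$
theory$^{\cite{voloshin3}}$ and for $n>2$ in the broken
theory$^{\cite{smith1}}$. Vanishing for all large $n$ is called
nullification. Smith$^{\cite{smith2}}$ and Argyres, Kleiss and
Papadopoulos$^{\cite{akp2}}$ showed that a pure $\phi^k$ theory has this
property only for $k=3,4$. It also occurs in quartic $O(N)$ models, and
for a second field coupled to $\phi^4$ theory with a special
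strength$^{\cite{smith2,voloshin4}}$.

The closest general result is that of Ref.~\cite{akp3}. There the
fluctuation potential in the classical background is assumed to be a
single reflectionless $1/\cosh^2$ well. This gives a sufficient
condition for nullification, which selects the known theories among the
quartic potentials and adds the sine- and sinh-Gordon models. Later work
related threshold zeros to symmetries of mechanical
systems$^{\cite{lrt,gonera}}$ and to the hidden zeros of ordered
amplitudes$^{\cite{rodina}}$. The much stronger requirement that there be
no production at any momenta in two dimensions is known to select the
sinh-Gordon and Bullough--Dodd models$^{\cite{gabai}}$. To our knowledge,
the full set of potentials with nullification has not been determined,
nor has the size of the $2\to n$ amplitudes for a general potential.

Here we address both questions with no assumption on the shape of the
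fluctuation potential. The growth of the $2\to n$ amplitudes turns out
to be fixed by the nearest singularity of the background at which the
fluctuations fail to be meromorphic. It follows that exactly five
interacting meromorphic potentials escape factorial growth, and that all
five have nullification. We then solve the same problem for a second
scalar with polynomial couplings, and for $O(N)$ models.
\\

We begin with a single field of unit mass,
\beq
{\cal L}=\frac12(\partial\phi)^2-V(\phi),\qquad
V(\phi)=\frac12\phi^2+O(\phi^3),
\label{lag}
\eeq
where $V$ is analytic near $\phi=0$ and the couplings may be complex.
Let $z=e^{it}=e^\tau$, and let a dot denote $d/d\tau=z\,d/dz$. The
$1\to n$ threshold amplitudes are the derivatives at $z=0$ of the
classical solution$^{\cite{brown}}$ $\phi(z)=z+O(z^2)$ of
\beq
\ddot\phi=V'(\phi),\qquad \dot\phi^2=2V(\phi).
\label{eom}
\eeq
If $R$ is the radius of convergence of $\phi(z)$, then
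\beq
\limsup_{n\to\infty}
\left|\frac{\langle n|\phi|0\rangle}{n!}\right|^{1/n}=\frac1R .
\label{R}
\eeq

A fluctuation of energy $\omega$ in this background obeys
\beq
\ddot\eta=[\omega^2+U(z)]\,\eta,\qquad
U(z)=V''(\phi(z))-1=\sum_{l\ge1}U_lz^l .
\label{fluct}
\eeq
When $2\omega$ is not a positive integer there is a Frobenius solution
$z^{-\omega}f(z,\omega)$, with $f=\sum_{j\ge0}f_j(\omega)z^j$ convergent
near $z=0$ and
\beq
f_0=1,\qquad j(j-2\omega)f_j=\sum_{l=1}^jU_lf_{j-l}.
\label{rec}
\eeq
This is also the recursion for the tree graphs$^{\cite{akp3}}$. In each
graph one line joins the two incoming legs. The subtrees attached to it
sum to $U$, and $j(j-2\omega)$ is its inverse propagator after $j$
particles have been emitted. At threshold $\omega=n/2$, and the amputated
graphs add up to $-iA_n$, where
\beq
A_n=n!\,a_n,\qquad a_n=\sum_{l=1}^nU_l\,f_{n-l}(n/2).
\label{amp}
\eeq
Values of $n$ below the physical region are defined by the same formula.

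For the moment let $U$ be any function analytic at the origin with
$U(0)=0$. We need an expansion of $f$ in its poles, which goes back to
Gasymov's work on one-sided Fourier potentials$^{\cite{gasymov}}$. By
induction, each $f_j$ with $j\ge1$ is rational in $\omega$, vanishes at
infinity, and has at most simple poles at $2\omega=1,\dots,j$. The limit
of $(n-2\omega)f_j$ at $\omega=n/2$ is zero for $j<n$ and is $a_n/n$ for
$j=n$. For $j=n+i$ the factor $j(j-n)$ in eq.~(\ref{rec}) equals
$i(i+n)$, which is the factor in the recursion for $f_i(-n/2)$. Hence
\beq
\lim_{\omega\to n/2}(n-2\omega)f(z,\omega)=\frac{a_n}{n}z^nh_n(z),
\qquad h_n(z)\equiv f(z,-n/2).
\label{res}
\eeq
Order by order in $z$ we therefore have
\beq
f(z,\omega)=1+\sum_{n\ge1}\frac{a_nz^nh_n(z)}{n(n-2\omega)} .
\label{poles}
\eeq
Setting $\omega=-j/2$ gives a closed linear system, and comparing with
$f_j\sim-U_j/(2j\omega)$ at large $\omega$ gives $U$:
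\beq
h_j=1+\sum_{n\ge1}K_{jn}h_n,\qquad K_{jn}=\frac{a_nz^n}{n(n+j)},\qquad
U=\frac{d}{d\tau}\sum_{n\ge1}\frac{a_n}{n}z^nh_n .
\label{system}
\eeq

Call a point $z_0=e^{\tau_0}$ {\it transparent} if $U$ is analytic there,
or if its Laurent series in $x=\tau-\tau_0$ has the form
\beq
U=\frac{s(s+1)}{x^2}+\sum_{j\ge0}u_jx^j,\qquad
u_1=u_3=\dots=u_{2s-1}=0,
\label{DG}
\eeq
with $s$ a positive integer. Duistermaat and Gr\"unbaum$^{\cite{dg}}$
proved that, for $U$ meromorphic at $z_0$, this is necessary and
sufficient for all solutions of eq.~(\ref{fluct}) to be meromorphic at
$z_0$ for all $\omega$. Infinitely many values of $\omega$ are enough,
because the obstruction to a Frobenius solution without logarithms is a
polynomial in $\omega^2$. Let $\rho\le\infty$ be the radius of the
largest disc about $z=0$ in which $U$ is meromorphic and every nonzero
point is transparent. Let $\rho'$ be the radius of convergence of
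$\sum a_nz^n$. We show that $\rho'=\rho$.

Take $r<\rho$ such that $U$ has no pole on $|z|=r$, and a point
$z_1=e^{\tau_1}$ on this circle such that there is no pole on the segment
from $0$ to $z_1$. For noninteger $2\omega$, the solutions
$\eta_\pm=e^{\pm\omega\tau}f(z,\mp\omega)$ are meromorphic throughout the
half plane ${\rm Re}\,\tau<\ln\rho$. Their Wronskian is $2\omega$, and
they acquire the factors $e^{\pm2\pi i\omega}$ under
$\tau\to\tau+2\pi i$. The solution with $\eta(\tau_1)=0$ and
$\dot\eta(\tau_1)=1$ is
$[\eta_-(\tau_1)\eta_+-\eta_+(\tau_1)\eta_-]/2\omega$, so
\beq
\eta(\tau_1+2\pi i)=2i\sin(2\pi\omega)\,
\frac{f(z_1,\omega)f(z_1,-\omega)}{2\omega}.
\label{mono}
\eeq
The last factor is the equal-time Green function used in
Refs.~\cite{voloshin3,smith2}. Solutions of eq.~(\ref{fluct}) depend
continuously on $\omega$ and on their initial data along any path free of
poles. Thus the left side is continuous in $\omega$, and the limit
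(\ref{res}) extends from small $z$ to $z_1$. At $\omega=n/2$ we obtain
\beq
\eta(\tau_1+2\pi i)=(-1)^{n+1}\,\frac{2\pi i}{n^2}\,
a_nz_1^n\,h_n(z_1)^2 .
\label{exact}
\eeq

Both $h_n$ and $\eta$ can be estimated from their Volterra equations,
\begin{align}
h_n(\tau)&=1+\frac1n\int_{-\infty}^{\tau}
\left(1-e^{-n(\tau-\tau')}\right)U h_n\,d\tau' ,\label{vol1}\\
\eta(\tau)&=\frac2n\sinh\frac{n(\tau-\tau_1)}2
+\frac2n\int_{\tau_1}^{\tau}\sinh\frac{n(\tau-\tau')}2\;U\eta\,d\tau' .
\label{vol2}
\end{align}
The first is taken along the horizontal half line ending at $\tau_1$,
where $C=\int|U|\,d\tau'$ is finite. Iteration gives
$|h_n(z_1)-1|\le e^{C/n}-1$. The second is taken along the vertical
segment from $\tau_1$ to $\tau_1+2\pi i$, where the hyperbolic sines are
bounded by one. Iteration gives $\eta=O(1/n)$ on the segment. At its end
point the first term vanishes, so $\eta(\tau_1+2\pi i)=O(1/n^2)$.
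Eq.~(\ref{exact}) now yields $a_n=O(r^{-n})$, and hence $\rho'\ge\rho$.

For the opposite inequality write $h_j=1+g_j$, so that
eq.~(\ref{system}) becomes $(1-K)g=b$ with $b_j=\sum_nK_{jn}$. The $n$th
column of $K$ has $\ell^2$ norm at most $|a_nz^n|$. In the disc
$|z|<\rho'$, therefore, $b(z)$ is an analytic vector in $\ell^2$ and
$K(z)$ is an analytic family of compact operators with $K(0)=0$. The
analytic Fredholm theorem$^{\cite{rs}}$ states that for such a family
$(1-K)^{-1}$ is meromorphic in the whole disc. The resulting solution
agrees with the $h_j$ defined above, since the system fixes the Taylor
coefficients recursively. Near any point of the disc a single power of
$z-z_0$ makes all the $h_n$ uniformly bounded. The sums in
eqs.~(\ref{poles}) and (\ref{system}) then show that $U$ is meromorphic
for $|z|<\rho'$, as is $f(z,\omega)$ whenever $2\omega$ is not a positive
integer. For noninteger $2\omega$ this supplies two independent
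meromorphic solutions near each nonzero point. Every such point is thus
transparent, and $\rho\ge\rho'$. We have proved the growth law:

\medskip\noindent
(I) {\it For any $U$ analytic at the origin with $U(0)=0$,
\beq
\limsup_{n\to\infty}\left|\frac{A_n}{n!}\right|^{1/n}=\frac1\rho .
\label{growth}
\eeq
Moreover $f(z,\omega)$ is meromorphic in $|z|<\rho$ for every
$\omega\le0$.}
\medskip

We say that the amplitudes grow factorially when $\rho<\infty$. In that
case, for each $r>\rho$, one has $|A_n|>n!\,r^{-n}$ for infinitely many
$n$.

Eq.~(\ref{system}) also produces every potential with nullification. By
eqs.~(\ref{eom}) and (\ref{amp}), $A_n$ equals $V^{(n+2)}(0)$ plus a
polynomial in the lower derivatives, and $a_n$ equals $U_n$ plus a
polynomial in the lower $U_l$. Any sequence of amplitudes thus belongs to
exactly one formal series $U$ and one formal series $V$. If $a_n=0$ for
$n>n_0$, the system is finite and all $h_j$ are rational in $z$. After
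conjugation by ${\rm diag}(z^{j/2})$, the $\tau$ derivative of $K$ is the
rank-one matrix $z^{(j+n)/2}a_n/2n$. It follows that
$D=\det(1-K)$ satisfies $\dot D/D=-\frac12\sum a_nz^nh_n/n$. Also
$\dot\phi=z+\dots$ solves eq.~(\ref{fluct}) with $\omega=-1$, so
$\dot\phi=zh_2$ in every theory. Therefore
\beq
U=-2\frac{d^2}{d\tau^2}\ln D,\qquad
\phi=\int_0^zh_2\,dz,\qquad V=\frac12z^2h_2^2 .
\label{recon}
\eeq
These formulas parametrize all potentials with nullification near
$\phi=0$, with $a_1,\dots,a_{n_0}$ as free parameters. The first is the
Kay--Moses formula for a reflectionless potential$^{\cite{km}}$, and a
similar reconstruction of $V$ is familiar for kinks$^{\cite{by}}$.

The case treated in Ref.~\cite{akp3} is
\beq
U=s(s+1)p^2q(w),\qquad q(w)=\frac{w}{(1-w)^2},\qquad w=cz^p,
\label{PT}
\eeq
with positive integers $s,p$ and $c\ne0$. Here
$f={}_2F_1(-s,s+1;1-2\omega/p;w/(w-1))$ is a terminating series. By
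eq.~(\ref{res}) the only nonzero amplitudes are
\beq
a_{jp}=(-1)^{j-1}p^2c^j\frac{(s+j)!}{(s-j)!\,[(j-1)!]^2},\qquad
j=1,\dots,s.
\label{PTamp}
\eeq
The four known theories are of this type:
\beq
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
V&\phi(z)&w&(p,s)\\ \hline
\frac12\phi^2+\frac\lambda3\phi^3&z/(1-w)^2&\lambda z/6&(1,3)\\
\frac12\phi^2+\frac\lambda4\phi^4&z/(1-w)&\lambda z^2/8&(2,2)\\
\frac12\phi^2(1+\lambda\phi)^2&z/(1-w)&\lambda z&(1,2)\\
(\cosh\beta\phi-1)/\beta^2&(4/\beta)\,{\rm artanh}(\beta z/4)&
\beta^2z^2/16&(2,1)
\end{array}
\label{four}
\eeq
Imaginary $\beta$ gives the sine-Gordon model.

A fifth theory is the Bullough--Dodd model,
\beq
V=\frac{e^{2\beta\phi}+2e^{-\beta\phi}-3}{6\beta^2}.
\label{BD}
\eeq
Its nullification is expected from its integrability in two dimensions,
since threshold kinematics is two-dimensional. With $\zeta=\beta z/6$,
substitution in eqs.~(\ref{eom}) and (\ref{fluct}) gives
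\beq
e^{\beta\phi}=\frac{(1+\zeta)^2}{1-4\zeta+\zeta^2},\qquad
U=\frac{8\zeta(1-\zeta+\zeta^2)}{(1-4\zeta+\zeta^2)^2}
-\frac{2\zeta}{(1+\zeta)^2}.
\eeq
This $U$ is given by eq.~(\ref{recon}) with
\beq
D=(1+\zeta)(1-4\zeta+\zeta^2)
=1-\frac{a_1z}2-\frac{a_2z^2}8+\frac{a_1a_2z^3}{144},
\eeq
which is the determinant for $n_0=2$, $a_1=\beta$ and $a_2=2\beta^2/3$.
Hence $A_n=0$ for $n>2$. The poles of $U$ do not all have the same
modulus, so $U$ is not of the form (\ref{PT}). The condition of
Ref.~\cite{akp3} is therefore not necessary, even for entire potentials.

We next prove that the list ends here. Suppose that $V$ is meromorphic in
the whole $\phi$ plane and that $\rho=\infty$. By (I), $\dot\phi=zh_2$ is
meromorphic in the whole $z$ plane. So $\phi$ continues along every path
that avoids the poles of $\dot\phi$, and its branches differ by
constants. Since $\dot\phi^2=2V(\phi)$ on each branch, these constants are
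periods of $V$. If $\phi$ is single valued, it is meromorphic, and we put
$y=\phi$.

Otherwise $V$ has a nonzero period and $\dot\phi$ has a pole $z_0$. As
$z\to z_0$ along a straight line, both $\phi$ and $V(\phi)$ tend to
infinity. This excludes a doubly periodic $V$, which is large only in
small disjoint neighbourhoods of its poles. The periods are thus the
integer multiples of one number $2\pi i/\beta$. We put $y=e^{\beta\phi}$,
which is single valued, and write $V=W(y)$ with $W$ meromorphic for
$y\ne0$. Near a pole of $\dot\phi$ we have $W(y)\to\infty$, while
$W(1)=0$. So $y$ stays away from $1$, and by the Casorati--Weierstrass
theorem it has no essential singularity there.

In both cases $y(z)$ is meromorphic in the plane, $dy/dz\ne0$ at $z=0$,
and
\beq
\dot y^2=F(y),\qquad \ddot y=\tfrac12F'(y),\qquad
F=2V\quad\mbox{or}\quad F=2\beta^2y^2W .
\label{F}
\eeq
These facts alone force $F$ to be a polynomial of degree at most four, by
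an argument of the classical Briot--Bouquet kind. Suppose $y$ takes the
same value, at which $F$ is regular, at two nonzero points $z_1,z_2$. If
$\dot y$ also agrees at these points, uniqueness for the second-order
equation gives $y(zz_2/z_1)=y(z)$ identically, and the term linear in $z$
gives $z_1=z_2$. Since $\dot y$ is fixed by $y$ up to sign, all but
countably many values are taken at most twice. By Picard's theorem $y$ is
rational. Then $F(y(z))=\dot y^2$ is rational, and since $y$ maps the
Riemann sphere onto itself, $F$ is rational. Now $\dot y$ is finite
wherever $y$ is finite, $z=\infty$ included, so $F$ is a polynomial.
Finally, at a pole of $y$ of order $j$,
\beq
j\deg F=2j+2\quad(z\mbox{ finite}),\qquad
j\deg F=2j\quad(z=\infty).
\label{count}
\eeq
Hence $\deg F\le4$. If $\deg F=4$, then $y$ has a simple pole at a finite
point, which must be transparent.

Consider first $y=\phi$. Degree two is the free theory and degree three
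is $\phi^3$ theory. In degree four, a shift and rescaling of the field
bring the equations to the form
$\dot\sigma^2=\sigma^4+c_2\sigma^2+c_1\sigma+c_0$ and
$U+1=6\sigma^2+c_2$. At the pole,
\beq
\pm\sigma=\frac1x-\frac{c_2}6x\mp\frac{c_1}8x^2+\dots,\qquad
U=\frac6{x^2}+u_0\mp\frac{3c_1}2x+\dots
\label{quartic}
\eeq
Eq.~(\ref{DG}) requires $c_1=0$, so $V$ is even in $\sigma$. This is the
second line of eq.~(\ref{four}) if the vacuum is at $\sigma=0$, and the
third line if it is not.

Consider next $y=e^{\beta\phi}$, for which $V=\sum_{j=-2}^2v_jy^j$. If
$v_2\ne0$, then at the pole of $y$, with $\alpha^2=2\beta^2v_2$,
\beq
\frac1y=\alpha x+\frac{\beta^2v_1}2x^2+\dots,\qquad
U+1=\beta^2\sum_jj^2v_jy^j
=\frac2{x^2}-\frac{\beta^2v_1}{\alpha x}+\dots
\eeq
Eq.~(\ref{DG}) allows no $1/x$ term, so $v_1v_2=0$. Replacing $\beta$ by
$-\beta$ gives $v_{-1}v_{-2}=0$. Apart from a constant, $V$ thus contains
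at most one positive and one negative power of $y$. The normalization in
eq.~(\ref{lag}) fixes the three coefficients. Exponents of equal size
give the sinh-Gordon model, and unequal ones give eq.~(\ref{BD}).

For the remaining theories the rate of growth can usually be read off
from $\phi(z)$. Let $V$ be entire and not periodic. Then $U$ is analytic
for $|z|<R$, so $\rho\ge R$. Suppose $\rho>R$. As $V$ has no periods,
$\phi$ is meromorphic for $|z|<\rho$, and it must have a pole on $|z|=R$.
Near this pole $\phi$ takes all large values and $V(\phi)\to\infty$, so
$V$ is a polynomial. By eq.~(\ref{count}) its degree is three or four,
and in degree four eq.~(\ref{quartic}) applies. So $V$ is one of the
polynomials in eq.~(\ref{four}). Altogether we have shown:

\medskip\noindent
(II) {\it Let $V\ne\phi^2/2$ be meromorphic in the $\phi$ plane. If $V$ is
one of the five potentials (\ref{four}), (\ref{BD}), then $A_n=0$ for
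$n>4$. For every other $V$ the amplitudes grow factorially. If, in the
latter case, $V$ is entire and not periodic, then $\rho=R$: the $2\to n$
rate (\ref{growth}) equals the $1\to n$ rate (\ref{R}).}
\medskip

Branch points cannot be allowed in (II). The potential
$\frac12(1+\phi)^2\ln^2(1+\phi)$ of Ref.~\cite{akp2} has $U=3z+z^2$ and
hence $\rho=\infty$. Eq.~(\ref{recon}) gives further examples, and by
(II) none of the interacting ones, apart from the five above, extends to
a meromorphic function of $\phi$.
\\

Our second case is the process $\chi\chi\to n\phi$ in the theory
\beq
{\cal L}=\frac12(\partial\phi)^2-V(\phi)+\frac12(\partial\chi)^2
-\frac12\left[\mu^2+M(\phi)\right]\chi^2 .
\label{lag2}
\eeq
Here $V$ is a polynomial of degree $k\ge3$, normalized as in
eq.~(\ref{lag}), and $M$ is a nonzero polynomial with $M(0)=0$. Each tree
graph has a single $\chi$ line. Eq.~(\ref{amp}) and the result (I)
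therefore apply with $U(z)=M(\phi(z))$, whatever the mass $\mu$.

Suppose $\rho=\infty$, so that $U$ is meromorphic in the plane. Let $p$ be
the greatest common divisor of the $l$ with $U_l\ne0$. Then $U$ is a
function of $Z=z^p$, and its periods in $\tau$ are exactly the integer
multiples of $2\pi i/p$. As a root of $M(\phi)=U(z)$, the field $\phi$
continues along every path on which $U$ is neither infinite nor a
critical value of $M$, and eq.~(\ref{eom}) persists. A noncritical value
of $U$ leaves at most $2\deg M$ possibilities for the pair
$(\phi,\dot\phi)$. Two points $\tau$ with the same pair differ by a period
of $U$, again by uniqueness. Each noncritical value is therefore taken at
finitely many $z$, and $U$ is rational.

Near a pole of $U$, every branch of $\phi$ tends to infinity. Put
$\phi=\xi^{-2}$. Then $d\phi/\sqrt{2V}$ is $\xi^{k-3}d\xi$ times a
function analytic and nonzero at $\xi=0$. Thus $d\tau=\pm dT(\xi)$, where
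$T$ is analytic, nonconstant, and vanishes at $\xi=0$. In particular
$\tau$ has a finite limit as $\xi\to0$, so $U$ has no pole at $z=\infty$.
At a pole $\tau_0$ we have, for one choice of sign,
\beq
U\big|_{\tau=\tau_0\pm T(\xi)}=M(\xi^{-2}).
\eeq
This holds along a curve approaching $\xi=0$, and hence for all small
$\xi$. Two poles with the same sign have the same Laurent series and so
differ by a period. Two poles with opposite signs have Laurent series
related by $x\to-x$.

It follows that $U$ has either one or two poles $Z_i$ in the $Z$ plane,
with a common value of $s$ in eq.~(\ref{DG}). Near the $i$th pole,
$p^2q(Z/Z_i)=p^2/[4\sinh^2(px/2)]$ is even in $x$ and has principal part
$1/x^2$. Therefore
\beq
U=s(s+1)p^2\sum_iq(Z/Z_i),
\eeq
because the difference of the two sides has no pole on the sphere and
vanishes at $Z=0$. If there were two poles, the condition $u_1=0$ at $Z_1$
would read $q'(Z_1/Z_2)=0$. Since $q'(w)=(1+w)/(1-w)^3$, this means
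$Z_2=-Z_1$. Then $U$ would be a function of $Z^2$, contrary to the choice
of $p$. So there is one pole, and $U$ has the form (\ref{PT}).

Define the polynomial $Q$ by $M=s(s+1)p^2Q$, so that $Q(\phi(z))=q(cz^p)$.
The identity $\dot q^2=p^2q^2(1+4q)$ and eq.~(\ref{eom}) give
\beq
M=s(s+1)p^2Q,\qquad V=\frac{p^2Q^2(1+4Q)}{2Q'^2},
\label{shabat}
\eeq
where $Q$ has a zero of order $p$ at $\phi=0$. Conversely, assume
eq.~(\ref{shabat}) and define $w(z)$, with $w(0)=0$, by
$Q(\phi(z))=q(w)$. Eq.~(\ref{eom}) then gives $\dot w^2=p^2w^2$, so
$w=cz^p$ and $U$ has the form (\ref{PT}). Thus:

\medskip\noindent
(III) {\it The amplitudes $\chi\chi\to n\phi$ of the theory (\ref{lag2})
grow factorially unless eq.~(\ref{shabat}) holds for positive integers
$s,p$ and a polynomial $Q$ with a zero of order $p$ at $\phi=0$. When it
holds, the only nonzero amplitudes are those of eq.~(\ref{PTamp}).}
\medskip

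The solutions can be enumerated. Counting multiplicities shows that $V$ in
eq.~(\ref{shabat}) is a polynomial exactly when each zero of $Q'$ is
either a zero of $Q$ or a double zero of $1+4Q$. Its degree is then
$k=\deg Q+2$. Polynomials whose critical values lie in a set of two
points, here $\{0,-1/4\}$, are called Shabat polynomials. Up to an affine
change of $\phi$, they are in one-to-one correspondence with bicoloured
plane trees$^{\cite{lz}}$. The tree is $Q^{-1}([-1/4,0])$, its black and
white vertices are the zeros of $Q$ and of $1+4Q$, and valence equals
multiplicity. Up to the scale of $\phi$ in $Q$, the theories with
nullification are therefore labelled by $s$ and by a plane tree with
$k-2$ edges, white vertices of valence at most two, and one marked black
vertex. The marked vertex is the vacuum, and its valence is $p$.

For $k=4$ one recovers the couplings found by
Voloshin$^{\cite{voloshin4}}$. The stars $Q=c\phi^p$ give the pure
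$\phi^k$ potentials. The map from $Q$ to $V$ is an instance of the
deformation procedure used for kinks, where Chebyshev polynomials, whose
trees are chains, have already appeared$^{\cite{bazeia}}$. A tree that is
neither a star nor a chain first occurs at $k=6$, with
$Q=\phi^3(3\phi-4)/4$ and $1+4Q=(\phi-1)^2(1+2\phi+3\phi^2)$. For $s=1$ it
gives
\beq
V=\frac12\phi^2\left(1-\frac34\phi\right)^2(1+2\phi+3\phi^2),\qquad
M=-18\phi^3\left(1-\frac34\phi\right).
\eeq
This $V$ is nonnegative for real $\phi$, and the threshold amplitude
$\chi\chi\to n\phi$ vanishes for every $n\ne3$.
\\

Finally, consider $N\ge2$ fields with an $O(N)$ symmetry,
\beq
{\cal L}=\frac12\partial_\mu\phi^a\partial^\mu\phi^a-V(\sigma),\qquad
\sigma^2=\phi^a\phi^a,
\eeq
where $V$ is an even meromorphic function. The vacuum $\sigma_0$ may be
zero or nonzero, with $V(\sigma_0)=V'(\sigma_0)=0$ and $V''(\sigma_0)=1$.
Final particles polarized along a unit vector $e^a$ (the direction of the
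vacuum, if $\sigma_0\ne0$) are generated by the background $e^a\sigma(z)$,
where $\sigma=\sigma_0+z+\dots$ solves eq.~(\ref{eom}). As in
Ref.~\cite{smith2}, the fluctuations split into a part along $e^a$ and a
part transverse to it. The first is covered by (II). For the second,
\beq
U_T=\frac{V'(\sigma)}{\sigma}-\mu^2,
\eeq
with $\mu=1$ in the unbroken phase and $\mu=0$ for the Goldstone bosons of
the broken phase.

The field equation can be written $\ddot\sigma=(\mu^2+U_T)\sigma$, so the
background is itself a transverse fluctuation. Explicitly,
$\sigma=zf_T(z,-1)$ in the unbroken phase and $\sigma=\sigma_0f_T(z,0)$ in
the broken phase. By (I), $\sigma$ is meromorphic for $|z|<\rho_T$, even
if $V$ is periodic. If $\rho_T=\infty$, the argument following
eq.~(\ref{F}) applies with $y=\sigma$, and $V$ is a polynomial of degree
at most four. If $V$ is entire, so is $V'(\sigma)/\sigma$, and
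$\rho_T\ge R$. Strict inequality would give $\sigma$ a pole on $|z|=R$,
and as before the even function $V$ would have to be quartic. For a
quartic potential $U_T$ is one third of the longitudinal $U$, which is
eq.~(\ref{PT}) with $s=1$. We conclude:

\medskip\noindent
(IV) {\it In an interacting $O(N)$ model with a meromorphic potential,
broken or unbroken, the amplitudes for two transverse particles to
produce $n$ particles at rest have nullification if $V$ is quartic, and
grow factorially otherwise. In the latter case $\rho_T=R$ for every
entire $V$.}
\medskip

In particular, the $O(N)$ version of the sinh-Gordon model has
nullification for longitudinal incoming particles and factorial growth
for transverse ones.

In all three classes of theories, the $2\to n$ threshold amplitudes either
vanish from some $n$ on or grow factorially. For one field, the selection
of $k=3,4$ among the $\phi^k$ theories extends to a list of five
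potentials among all meromorphic ones. In every other interacting
polynomial theory of one field, putting the initial state on shell does
not even lower the exponential rate that multiplies $n!$.

An $O(N)$ symmetry leaves only the quartic potential, while a second
scalar allows polynomial theories with nullification in every degree.
These results concern tree graphs with canonical kinetic terms, and the
growth is established in the sense of the upper limit (\ref{growth}). We
have not treated loop corrections or general potentials of several
fields.

\begin{thebibliography}{99}
\bibitem{voloshin1} M.B. Voloshin, Nucl. Phys. B383 (1992) 233.
\bibitem{akp1} E.N. Argyres, R. Kleiss and C.G. Papadopoulos, Nucl. Phys.
B391 (1993) 42.
\bibitem{brown} L.S. Brown, Phys. Rev. D46 (1992) R4125.
\bibitem{libanov} M.V. Libanov, hep-th/9610036.
\bibitem{khoze} V.V. Khoze and S. Schenk, arXiv:2203.03654.
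\bibitem{voloshin3} M.B. Voloshin, Phys. Rev. D47 (1993) R357.
\bibitem{smith1} B.H. Smith, Phys. Rev. D47 (1993) 3518.
\bibitem{smith2} B.H. Smith, hep-ph/9211238.
\bibitem{akp2} E.N. Argyres, R. Kleiss and C.G. Papadopoulos,
hep-ph/9211237.
\bibitem{voloshin4} M.B. Voloshin, Phys. Rev. D47 (1993) 2573.
\bibitem{akp3} E.N. Argyres, R. Kleiss and C.G. Papadopoulos, Phys. Lett.
B302 (1993) 70, hep-ph/9212280.
\bibitem{lrt} M.V. Libanov, V.A. Rubakov and S.V. Troitsky,
hep-ph/9308278.
\bibitem{gonera} J. Gonera, hep-th/0207010.
\bibitem{rodina} L. Rodina, arXiv:2611.24897.
\bibitem{gabai} B. Gabai, D. Maz\'a\v{c}, A. Shieber, P. Vieira and
Y. Zhou, arXiv:1803.03578, and references therein.
\bibitem{gasymov} M.G. Gasymov, Funct. Anal. Appl. 14 (1980) 11.
\bibitem{dg} J.J. Duistermaat and F.A. Gr\"unbaum, Commun. Math. Phys. 103
(1986) 177, Proposition 3.3.
\bibitem{rs} M. Reed and B. Simon, Methods of Modern Mathematical Physics,
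Vol.~I, Theorem VI.14, Academic Press.
\bibitem{km} I. Kay and H.E. Moses, J. Appl. Phys. 27 (1956) 1503.
\bibitem{by} M. Bordag and A. Yurov, hep-th/0206199.
\bibitem{lz} S.K. Lando and A.K. Zvonkin, Graphs on Surfaces and Their
Applications, \S 2.2, Springer (2004).
\bibitem{bazeia} D. Bazeia, M.A. Gonz\'alez Le\'on, L. Losano and
J. Mateos Guilarte, hep-th/0605127.
\end{thebibliography}
\end{document}
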